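\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\Large The gene frequency spectrum at all rates of\\ horizontal gene transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Strains of one bacterial species differ in the genes they carry. For the
infinitely many genes model with horizontal gene transfer, Baumdicker and
Pfaffelhuber (2014) computed the expected gene frequency spectrum. For
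samples of size one and two, they also expanded two variances as the
transfer rate $\gamma$ tends to zero. We give all joint moments and the
distribution of the spectrum, for every sample size and every $\gamma$. For
the two variances we find closed expressions with relative error
$\mathcal O(\min(\gamma,1/\gamma))$. An exact hypergeometric formula, as for
the mean, does not exist: for all but countably many loss rates, the variance
of the genome size satisfies no algebraic differential equation in $\gamma$.
Finally, we determine the variances and the joint limit law of the spectrum
as $\gamma\to\infty$. The fluctuations are not Gaussian, and the spectrum
concentrates around a profile which differs from its expectation.
\end{abstract}

\section{Introduction}
Two cells of the same bacterial species need not carry the same genes. The
collection of all genes found in a species, its \emph{pangenome}, is shaped by
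the gain of new genes, by gene loss, and by horizontal gene transfer (HGT)
between cells; see \citet{BK} for a recent account. A standard summary of a
sample of $n$ genomes is the \emph{gene frequency spectrum}, which records how
many genes occur in exactly $k$ of them. To compare an observed spectrum with
a model, one has to know how far it may deviate from its mean. This depends on
the correlations between genes, which are caused by their common history of
cell divisions.

\citet{BHP} introduced the \emph{infinitely many genes model}, in which genes
are gained and lost along a coalescent, and obtained first and second moments
of several statistics. \citet{BP} added HGT within the population at rate
$\gamma$. They described the joint ancestry of all genes by the
\emph{Ancestral Gene Transfer Graph} (AGTG), a relative of the ancestral
selection graph of \citet{KN}. Their Theorems~1 and~2 give first moments for
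all $\gamma$. Their Theorem~3 gives the variance of the number of genes in one
cell up to $\mathcal O(\gamma^3)$, and that of the number of differences
between two cells up to $\mathcal O(\gamma^2)$. We know of no published result
on second moments in this model beyond these expansions.

In the present paper, we remove the restrictions on the transfer rate, the
sample size and the order of the moments. Theorem~\ref{T1} gives the
distribution of the spectrum. It rests on Kac's moment formula \citep{FP},
which also underlies the phase-type methods of \citet{HSB}. Theorem~\ref{T2}
gives all covariances, and replaces the two expansions of \citet{BP} by
estimates which hold on the whole range of $\gamma$ and are sharp at both
ends. Theorem~\ref{T3} excludes an exact formula of the kind available for
first moments. Theorems~\ref{T4} and~\ref{T5} treat $\gamma\to\infty$. The
difficulty there is that the ancestry of a gene lasts for a time which is
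exponential in $\gamma$, and that it keeps sharing lines with the ancestries
of other genes. We show that only the most recent past contributes to the
correlations, up to an error smaller than any power of $1/\gamma$.

We recall the model in Section~\ref{S:model} and state the results in
Section~\ref{S:results}. Their interpretation is the subject of
Section~\ref{S:disc}. Section~\ref{S:AGTG} contains the estimates on the AGTG
from which the theorems are derived in Section~\ref{S:proofs}.

\section{The model}\label{S:model}
Fix $\theta,\rho>0$ and $\gamma\geq0$. In a Moran population of $N$ cells,
each pair resamples at rate~1. Each cell gains a new gene at rate $\theta/2$,
loses each of its genes at rate $\rho/2$, and passes a copy of each of its
genes to each other cell at rate $\gamma/(2N)$. A cell carries at most one
copy of a gene. By Lemma~5.6 of \citet{BP}, the genomes of $n$ cells sampled
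in equilibrium converge in law, as $N\to\infty$, to those in the following
construction. All our results concern this limit. We describe it
symmetrically in the genes, whereas their Definition~5.4 adds the genes one at
a time. Put $[n]:=\{1,\dots,n\}$.

\begin{definition}[The AGTG]\label{D:AGTG}
Time runs backwards. At time $0$ there are $n$ \emph{clonal lines}, one for
each cell. Lines run forever, and any two lines merge at rate~1. Each
potential gene $u=1,2,\dots$ initially occupies all clonal lines. On every line
which it occupies, and independently of all else,
\begin{itemize}
\item gene $u$ is \emph{lost} at rate $\rho/2$, and then no longer occupies this line;
\item gene $u$ \emph{splits} at rate $\gamma/2$, and then occupies both this line
and a newly started line.
\end{itemize}
After a merger, a line is occupied by the genes of both merging lines. The
points occupied by $u$ form the \emph{graph of gene $u$}. For $S\subseteq[n]$,
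let $L_u(S)$ be the length of the part of this graph which can be reached,
going into the past, from a cell in $S$.

Let $T_1<T_2<\cdots$ be an independent Poisson process of rate $\theta/2$. If
$T_u\leq L_u([n])$, gene $u$ is gained at a uniform point of its graph, and is
carried by the cells from which this point can be reached. Otherwise no cell
carries it.
\end{definition}

\begin{definition}[The chain for $r$ genes]\label{D:chain}
For each non-empty $B\subseteq[r]$, count the lines which are occupied by
exactly the genes $B$ among the genes $1,\dots,r$. These counts form a Markov
chain $(\xi_t)_{t\geq0}$, whose generator $Q$ is given by the rates above. Let
$N_u$ be the number of lines occupied by $u$, and
$L_u:=\int_0^\infty N_u(\xi_t)\,dt$. Let $Q_K$ be the finite submatrix of $Q$
on the non-empty states with $N_1,\dots,N_r\leq K$, and put
\[ \Gamma_K:=(-Q_K)^{-1}. \]
\end{definition}

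For $r=2$ this is the chain used by \citet{BP}. A state is then
$\xi=(x,y,z)$, with $x$ lines for gene~1 only, $y$ \emph{double lines} for
both genes, and $z$ lines for gene~2 only. The transitions are
\begin{equation}\label{eq:rates}
(x,y,z)\to
\begin{cases}
(x+1,y,z) & \text{at rate } \gamma(x+y)/2,\\
(x-1,y,z) & \text{at rate } \binom x2+xy+\rho x/2,\\
(x+1,y-1,z) & \text{at rate } \rho y/2,\\
(x-1,y+1,z-1) & \text{at rate } xz,\\
(x,y-1,z) & \text{at rate } \binom y2,
\end{cases}
\end{equation}
and the mirror images of the first three under $x\leftrightarrow z$. We call
the last two a \emph{mixed merger} and a \emph{double merger}. We have
$N_1=x+y$ and $N_2=y+z$, and we write $|\xi|:=N_1+N_2$ and
$\ell(\xi):=x+y+z$.

\section{Results on Summary Statistics}\label{S:results}
Let $\mathcal G_i$ be the set of genes of cell $i$. We study
\begin{itemize}
\item the \emph{gene frequency spectrum} $G^{(n)}_1,\dots,G^{(n)}_n$, where
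$G_k^{(n)}$ counts the genes carried by exactly $k$ of the $n$ cells;
\item the \emph{average number of genes} $A^{(n)}:=\frac1n\sum_i|\mathcal G_i|$;
\item the \emph{size of the accessory genome} $G^{(n)}:=|\bigcup_i\mathcal G_i|$;
\item the \emph{pairwise difference}
$D^{(2)}:=\frac12(|\mathcal G_1\setminus\mathcal G_2|+|\mathcal G_2\setminus\mathcal G_1|)$.
\end{itemize}
Rising and falling factorials are denoted by $(a)_{k\uparrow}$ and
$(a)_{k\downarrow}$. For $k\geq1$ put
\begin{equation}\label{eq:d}
d_k:=\theta\sum_{m=0}^\infty\frac{\gamma^m}{(k-1+\rho)_{(m+1)\uparrow}}
=\theta\int_0^1e^{\gamma(1-w)}w^{k-2+\rho}\,dw,\qquad m_k:=\sum_{j=1}^kd_j,
\end{equation}
and $m_0:=0$. Theorems~1 and~2 of \citet{BP} state that
\begin{equation}\label{eq:mean}
\E[G_k^{(n)}]=\theta\binom nk\int_0^1e^{\gamma x}x^{k-1}(1-x)^{n-k-1+\rho}\,dx,
\end{equation}
and that $\E[A^{(n)}]=d_1$, $\E[D^{(2)}]=d_2$ and $\E[G^{(n)}]=m_n$. We also
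need
\[
c_k(S):=(-1)^{|S|-n+k+1}\binom{|S|}{n-k},\qquad
\kappa:=\max(1,\rho^{-1})\sum_{m=0}^\infty\frac{\gamma^m}{(\rho)_{m\uparrow}},\qquad
\sigma:=\rho+\gamma.
\]
In the first two theorems, sums over sets run over the non-empty subsets of
$[n]$.

\begin{theorem}[Distribution of the gene frequency spectrum]\label{T1}
Let $\mathbf a\in\mathbb N_0^n$ and $r=|\mathbf a|=\sum_k a_k$, and let the list
$k_1,\dots,k_r$ contain each $k$ exactly $a_k$ times. For every $\gamma\geq0$,
the factorial moment $\Phi(\mathbf a):=\E[\prod_k(G_k^{(n)})_{a_k\downarrow}]$ is,
if $r\geq1$,
\begin{equation}\label{eq:T1}
\lim_{K\to\infty}\frac{\theta^r}{2^r}\sum_{S_1,\dots,S_r}\Big(\prod_{u=1}^rc_{k_u}(S_u)\Big)
\sum_{\pi}\big(\Gamma_KN_{\pi(1)}\cdots\Gamma_KN_{\pi(r)}1\big)(\xi_{S_1,\dots,S_r}).
\end{equation}
Here $\pi$ runs over the permutations of $[r]$, $N_u$ acts by multiplication,
and $\xi_{S_1,\dots,S_r}$ is the state in which gene $u$ occupies the lines in
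$S_u$. For fixed $\gamma>0$, the error of the $K$th term is
$\mathcal O(K^{r+1}\gamma^K/(\rho)_{K\uparrow})$. Moreover, with
$\mathbf a!=\prod_ka_k!$,
\begin{equation}\label{eq:T1b}
\PP\big((G^{(n)}_k)_{k\leq n}=\mathbf a\big)
=\sum_{m=0}^\infty\frac{(\theta\kappa)^m}{(1+\theta\kappa)^{m+1}}
\sum_{\mathbf b\in\mathbb N_0^n,\,|\mathbf b|\leq m}\binom m{|\mathbf b|}
\frac{\Phi(\mathbf a+\mathbf b)}{(-\theta\kappa)^{|\mathbf b|}\,\mathbf a!\,\mathbf b!},
\end{equation}
and the series in $m$ converges geometrically.
\end{theorem}

\begin{theorem}[Second moments]\label{T2}
For the chain \eqref{eq:rates}, put $g(x,y,z):=\binom y2d_{x+y}d_{y+z}$, and let
$C$ be the increasing limit of $\Gamma_Kg$ as $K\to\infty$. For all $n$ and
$\gamma\geq0$,
\begin{equation}\label{eq:T2}
\mathbb{COV}[G_k^{(n)},G_l^{(n)}]=1_{k=l}\,\E[G_k^{(n)}]
+\sum_{S,T}c_k(S)c_l(T)\,C(|S\setminus T|,|S\cap T|,|T\setminus S|).
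\end{equation}
There is a constant $c_\rho$, depending only on $\rho$, such that for all
$\gamma>0$
\begin{align}
\V[A^{(1)}]&=d_1+(1+\eps_1)\,
\frac{\gamma^2d_2^2}{\sigma(1+2\sigma)(2+3\sigma)(3+2\sigma)},\label{eq:VA}\\
\V[D^{(2)}]&=\frac{d_2}2+(1+\eps_2)\,\frac{d_2^2}{1+2\sigma},\label{eq:VD}
\end{align}
where $\eps_1\geq0$ and $\eps_1,|\eps_2|\leq c_\rho\min(\gamma,1/\gamma)$.
\end{theorem}

A function $f$ of $\gamma$ is \emph{differentially algebraic} if
$H(\gamma,f,f',\dots,f^{(d)})=0$ for some $d$ and some non-zero complex
polynomial $H$.

\begin{theorem}[No hypergeometric formula for the variance]\label{T3}
The function $\gamma\mapsto\V[A^{(1)}]$ is real analytic on $[0,\infty)$. If
$\rho$ is transcendental, it is not differentially algebraic on any interval.
\end{theorem}

\begin{remark}[Scope of Theorem~\ref{T3}]
The mean \eqref{eq:mean} is a multiple of Kummer's function of $\gamma$. Every
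finite expression built from algebraic, elementary and hypergeometric
functions of the argument $\gamma$, by arithmetic, composition and indefinite
integration, is differentially algebraic. So no such expression gives the
variance for general $\rho$. We do not know whether Theorem~\ref{T3} holds for
each algebraic $\rho$. Its proof also provides a recursion, \eqref{eq:rec},
which continues the expansions of \citet{BP} to all orders.
\end{remark}

In the last two theorems, $\theta$, $\rho$ and $n$ are fixed.

\begin{theorem}[Variances under strong transfer]\label{T4}
As $\gamma\to\infty$, we have $\V[A^{(n)}]\sim d_2^2/(12n\gamma^2)$. For
$n\geq2$, $0\leq j<n$ and $i:=\max(j,2)$,
\[
\V[G^{(n)}_{n-j}]\sim\binom ij^2\binom ni\frac{(i-1)!\,d_2^2}{(2\gamma)^{i-1}},
\qquad
\V[G^{(n)}]\sim\frac{(n-1)!\,d_2^2}{(2\gamma)^{n-1}}.
\]
Here $d_2\sim\rho d_1/\gamma\sim\theta\,\Gamma(1+\rho)e^\gamma\gamma^{-1-\rho}$.
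\end{theorem}

For a standard Brownian motion $W$ with running maximum $\overline W$, let
\begin{equation}\label{eq:UV}
U:=\int_0^\infty e^{W_z-2\overline W_z}1_{W_z>0}\,dz,\qquad
V:=\int_0^\infty e^{-2\overline W_z}1_{W_z>0}\,dz.
\end{equation}
Let $(U_n,V_n)$ be the average of $2n$ independent copies of $(U,V)$.

\begin{theorem}[Limit law under strong transfer]\label{T5}
As $\gamma\to\infty$, jointly for $j=1,\dots,n-1$,
\begin{align}
\gamma^2\Big(\frac{A^{(n)}}{d_1}-1\Big)&\Longrightarrow\rho\,(1-U_n),\label{eq:T5a}\\
\gamma\Big(\frac{G^{(n)}_{n-j}}{d_1\binom nj(\rho/\gamma)^j}-1\Big)
&\Longrightarrow jU_n+j(j-1)V_n-(n-j-1)\rho.\label{eq:T5b}
\end{align}
In particular, for these $j$,
\begin{equation}\label{eq:T5c}
\frac{G^{(n)}_{n-j}}{\E[G^{(n)}_{n-j}]}\longrightarrow\frac{\rho^j}{(\rho)_{j\uparrow}}
\qquad\text{in probability.}
\end{equation}
\end{theorem}

\begin{remark}[The limit law]
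Since $nA^{(n)}=\sum_kkG_k^{(n)}$, the variables in \eqref{eq:T5a} and
\eqref{eq:T5b} determine the whole spectrum. The cumulants computed in the
proof give $\E[U]=1$ and $\V[U]=1/6$, so \eqref{eq:T5a} agrees with the
constant $1/(12n)$ in Theorem~\ref{T4}. The limit in \eqref{eq:T5a} is bounded
above by $\rho$, and hence is not Gaussian.
\end{remark}

\section{Discussion: Biological Implications}\label{S:disc}
If genes evolved independently, the entries of the spectrum would be
independent Poisson variables. For the number of genes in one cell, the
Poisson law is correct when $\gamma=0$. By \eqref{eq:VA} it fails for every
$\gamma>0$. One might expect frequent transfer to restore it, since transfer
breaks up linkage. However, at a fixed rate of gene gain, transfer increases
the number of genes much faster than it reduces their correlations. The ratio
of variance to mean is asymptotically $\rho^2d_1/(12\gamma^4)$, which tends to
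infinity.

Equation \eqref{eq:T5c} matters for fitting an expected spectrum to data.
Under strong transfer, a typical sample has about $d_1\binom nj(\rho/\gamma)^j$
genes which are missing from exactly $j$ cells. The expectation is larger for
$j\geq2$. It is inflated by rare samples which contain close relatives, since
these share their recent gene losses. For $\rho=1$, the typical count falls
short of the expected one by the factor $j!$.

These conclusions are asymptotic. We first let the population size and then
$\gamma$ tend to infinity, at a fixed loss rate. Our estimates are not uniform
in $\rho$. When $\rho$ and $\gamma$ are both large, one should use the exact
formulas \eqref{eq:T1}--\eqref{eq:T2}.

\section{The Ancestral Gene Transfer Graph}\label{S:AGTG}
We use throughout that the parts of the graphs of genes $1,\dots,r$ which can
be reached from $S_1,\dots,S_r$, respectively, evolve as the chain of
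Definition~\ref{D:chain} started in $\xi_{S_1,\dots,S_r}$.

Let $\Xi_u$ be the graph of gene $u$ together with the genealogy of the clonal
lines. The sequence $(\Xi_u)$ is exchangeable. By de Finetti's theorem it is
i.i.d.\ given its tail $\sigma$-field $\cE$, and the clonal genealogy is
$\cE$-measurable. Put
\[ \Lambda(S):=\tfrac\theta2\,\E[L_1(S)\mid\cE]. \]

\begin{lemma}[The spectrum is mixed Poisson]\label{L:cox}
Given $\cE$, the variables $G_k^{(n)}$ are independent and Poisson, with means
$\Lambda_k:=\sum_{S\neq\emptyset}c_k(S)\Lambda(S)$.
\end{lemma}

\begin{proof}
Given $\cE$, the graphs and gain points are i.i.d.\ marks of the Poisson
process $(T_u)$. So the $G_k^{(n)}$ are independent and Poisson. The mean of
$G_k^{(n)}$ is $\theta/2$ times the conditionally expected length of the set of
points which can be reached from exactly $k$ cells. If a point can be reached
from exactly the cells in $T$, then for $j<n$
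\[
1_{|T|=n-j}=\sum_{S\subseteq[n]\setminus T}(-1)^{|S|-j}\binom{|S|}j
=\sum_{S:\,S\cap T\neq\emptyset}c_{n-j}(S),
\]
because the sum of $c_{n-j}(S)$ over all $S\subseteq[n]$ vanishes. Now
integrate over the graph.
\end{proof}

Each $N_u$ is a birth--death chain with rates $\gamma k/2$ and
$k(k-1+\rho)/2$, also in the filtration of all $r$ genes. If it starts from
$k$, then $\frac\theta2\E[L_u]=\E[G^{(k)}]=m_k$. As observed by \citet{BP},
$L_u/2$ is the absorption time of the time-changed chain with rates $\gamma$
and $k-1+\rho$. By \eqref{eq:d}, $d_k$ decreases in $k$, and for fixed $k$
\begin{equation}\label{eq:dasy}
d_k=\theta\,\Gamma(k-1+\rho)\,e^\gamma\gamma^{1-k-\rho}\big(1+\mathcal O(e^{-\gamma/2})\big)
\qquad(\gamma\to\infty).
\end{equation}

\begin{lemma}[A single gene]\label{L:one}
Start $N_1$ from $n$, and let $J_k$ be its expected number of jumps from $k$ to
$k-1$. Then
\[
J_k=\sum_{j=1}^{k\wedge n}\frac{\gamma^{k-j}}{(j-1+\rho)_{(k-j)\uparrow}},
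\qquad \E[L_1^k]\leq n\,k!\,(2\kappa)^k.
\]
For fixed $n$ and $I\geq1$, we have
$\sum_{k\geq I}J_kd_k^2=\mathcal O(d_1^2\gamma^{2-I})$ as $\gamma\to\infty$.
\end{lemma}

\begin{proof}
The time-changed chain spends expected time $J_k/(k-1+\rho)$ in $k$. Counting
crossings gives $J_1=1$ and $J_{k+1}=\gamma J_k/(k-1+\rho)+1_{k<n}$, which
yields the formula. The Green operator $R$ of this chain therefore satisfies
\[ (R\,\mathrm{id})(n)=\sum_k\frac{kJ_k}{k-1+\rho}\leq\max(1,\rho^{-1})\sum_kJ_k\leq\kappa n. \]
Hence $\E[(L_1/2)^k]=k!\,(R^k1)(n)\leq k!\,\kappa^kn$.

For large $\gamma$ we have $J_k\leq2\gamma^{k-1}/(\rho)_{(k-1)\uparrow}$ for all
$k$. So \eqref{eq:d} gives
\[
\sum_kJ_kd_k\leq2\theta\sum_{m\geq1}\frac{m\gamma^{m-1}}{(\rho)_{m\uparrow}}
=2\,\partial_\gamma(\gamma d_1)\leq2(1+\gamma)d_1.
\]
Multiply by $d_I$ and use \eqref{eq:dasy}.
\end{proof}

We turn to two genes. Let $(\mathcal F_t)$ be the filtration of their chain,
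and
\[
M_u(t):=\tfrac\theta2\E[L_u\mid\mathcal F_t]
=\tfrac\theta2\int_0^tN_u(\xi_s)\,ds+m_{N_u(\xi_t)}.
\]
By monotone convergence, the function in Theorem~\ref{T2} is
$C(\xi)=\E_\xi\int_0^\infty g(\xi_t)\,dt$. Thus $C(\xi)$ is the expected sum,
over all double mergers, of the \emph{weights} $d_{N_1}d_{N_2}$, evaluated just
before the merger.

\begin{lemma}[Covariances come from double mergers]\label{L:cov}
For stopping times $\tau_1,\tau_2$,
\[
\E_\xi\big[(M_1(\infty)-M_1(\tau_1))(M_2(\infty)-M_2(\tau_2))\big]
=\E_\xi\int_{\tau_1\vee\tau_2}^\infty g(\xi_t)\,dt.
\]
In particular, $\frac{\theta^2}4\mathbb{COV}_\xi[L_1,L_2]=C(\xi)$.
\end{lemma}

\begin{proof}
The martingales are bounded in $L^2$ and have finite variation. So the left
side is the expected sum of the products of their jumps after
$\tau_1\vee\tau_2$. By \eqref{eq:rates}, only a double merger changes both $N_1$
and $N_2$, and then $M_u$ jumps by $-d_{N_u}$.
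\end{proof}

For the rest of this section, $\gamma\to\infty$. A single gene typically rises
to about $\gamma$ lines, and needs a time of exponential order $e^\gamma$ to
come down. The next lemma shows that two genes are unlikely to come down
together.

\begin{lemma}[No joint return]\label{L:green}
Fix states $\xi,\xi'$ with $N_1,N_2\geq1$. Started in $\xi$, the chain spends
expected time $\mathcal O(\gamma^{(|\xi'|-|\xi|)/2})$ in $\xi'$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the inverse of $q\mapsto q^2(5-q)/4$ on $[0,1]$, extended by
$1$ on $[1,\infty)$. It is concave, and $\sqrt{4v/5}\leq\varphi(v)\leq\sqrt v$
on $[0,1]$. Define
\[
q_k:=\varphi\Big(\frac{k+\rho}\gamma\Big),\qquad
f(k):=\prod_{j>k}\frac1{q_j},\qquad F:=f(N_1)f(N_2).
\]
We have $\int_0^1\log(1/\varphi(v))\,dv=\int_0^1\frac{q(5-q)}4\,dq=\frac{13}{24}$.
Comparing sums with integrals gives
\begin{equation}\label{eq:F}
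F(\xi)\geq e^{13\gamma/12-\mathcal O(\log\gamma)},\qquad\text{and also}\qquad
F(\xi)/F(\xi')=\mathcal O(\gamma^{(|\xi'|-|\xi|)/2}),
\end{equation}
since $q_j$ is of order $\gamma^{-1/2}$ for fixed $j$.

The ratio $QF/F$ is the sum of the two one-gene terms and of
\[
\binom y2\prod_{u=1}^2\Big(\frac1{q_{N_u}}-1\Big)
\leq\frac12\sum_{u=1}^2\binom{N_u}2\Big(\frac1{q_{N_u}}-1\Big)^2.
\]
Hence $QF\leq\frac\gamma2(\psi(N_1)+\psi(N_2))F$ on $\{N_1,N_2\geq1\}$, where,
with $q=q_k$ and $w=1-q$,
\[
\psi(k):=k(q_{k+1}-1)+\frac{k(k+\rho)w}{\gamma q}+\frac{k(k-1)w^2}{2\gamma q^2}.
\]
Suppose $v:=(k+\rho)/\gamma<1$. Then $v=q^2(1+w/4)$, and concavity gives
$k(q_{k+1}-q_k)\leq v\varphi'(v)=q(5-q)/(10-3q)\leq4q/7$. Since
$(1+w/4)(q+w/2)\leq1-w/4$, we obtain
\begin{equation}\label{eq:psi}
\psi(k)\leq\tfrac47q-kw+\Big(1+\frac w4\Big)\Big(kqw+\frac{(k-1)w^2}2\Big)
\leq\tfrac47q-\tfrac14(k+2)w^2.
\end{equation}
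The final bound also holds for $v\geq1$, when $\psi(k)=w=0$.

We claim that $f(k)=\mathcal O(1)$, uniformly in those $k\geq1$ with
$\psi(k)>-2/3$. For such $k$, \eqref{eq:psi} forces $q>1/30$ and $kw^2\leq5$.
Then $k+\rho\geq\gamma/900$, so $\gamma w^2=\mathcal O(1)$. At most
$\gamma(1-q^2)\leq2\gamma w$ factors of $f(k)$ exceed one, and each is at most
$1+30w$. Thus $\log f(k)\leq60\gamma w^2$, which proves the claim.

In every state with $N_1,N_2\geq1$, therefore, either $F=\mathcal O(1)$ or
$\psi(N_1)+\psi(N_2)\leq\frac47-\frac23=-\frac2{21}$. As $\psi\leq 4/7$, it
follows that $QF\leq-\gamma F/21+c\gamma$ for a constant $c$. Let $\tau$ be the
first time that $N_1N_2=0$. Dynkin's formula, applied after localisation, gives
\[
\frac\gamma{21}\,\E_\xi\int_0^\tau F(\xi_t)\,dt\leq F(\xi)+c\gamma\,\E_\xi[\tau].
\]
Since $\E_\xi[\tau]\leq\E_\xi[L_1]=\mathcal O(e^\gamma)$ and $13/12>1$, the right
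side is $\mathcal O(F(\xi))$. The lemma follows from \eqref{eq:F}.
\end{proof}

\begin{proposition}[Decay of covariances]\label{P:decay}
Fix $\beta\in\mathbb N$ and a state $\xi$ with $|\xi|\geq6\beta+4$. Then
$C(\xi)=\mathcal O(d_1^2\gamma^{-\beta})$.
\end{proposition}

\begin{proof}
We may assume $N_1,N_2\geq1$, since otherwise $C(\xi)=0$. Let $I=2\beta+2$. A
double merger is a downward jump of both $N_1$ and $N_2$, from values at least
two. By Cauchy--Schwarz and Lemma~\ref{L:one} (with $n=|\xi|$, as $J_k$ increases
in $n$), the double mergers with $N_1\geq I$ contribute at most
\[
\Big(\sum_{k\geq I}J_kd_k^2\Big)^{1/2}\Big(\sum_{k\geq2}J_kd_k^2\Big)^{1/2}
=\mathcal O(d_1^2\gamma^{-\beta}).
\]
The same holds for those with $N_2\geq I$. All others occur in finitely many
states $\xi'$, with $|\xi'|\leq4\beta+4$ and $g(\xi')=\mathcal O(d_1^2)$. To
these we apply Lemma~\ref{L:green}.
\end{proof}

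While the number of lines is bounded, nearly all jumps are splits. Fix $K$, and
stop the chain for one or two genes no later than when some $N_u$ reaches $K$.
Let $Z$ be the number of \emph{non-splits}, that is, of losses and mergers, until
then. Non-splits have total rate $\mathcal O(1)$, splits have rate at least
$\gamma/2$, and at most $2K$ splits occur in a row. By the strong Markov
property,
\begin{equation}\label{eq:Z}
\PP(Z\geq i)\leq(c/\gamma)^i\qquad(i\geq1),
\end{equation}
where $c$ depends only on $K$ and $\rho$.

Let $P(S)$ be the conditional probability, given $\cE$, that the graph of gene~1
started from $S$ dies out before it has $K$ lines. Put $P_0:=1$ and
$P_i:=\sum_{|S|=i}P(S)$.

\begin{proposition}[Only the recent past matters]\label{P:local}
Fix $\beta\in\mathbb N$ and $K\geq\max(n+2,12\beta+4)$. Up to errors of
$L^2$-norm $\mathcal O(d_1\gamma^{-\beta})$, and for $0\leq j<n$,
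\begin{equation}\label{eq:local}
\begin{gathered}
G^{(n)}_{n-j}\approx m_K\sum_{i=j}^n(-1)^{i-j}\binom ijP_i,\\
A^{(n)}\approx m_K(1-P_1/n),\qquad G^{(n)}\approx m_K(1-P_n).
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{L:cox}, each statistic differs from its conditional mean by
$\mathcal O(\sqrt{d_1})$ in $L^2$, which is negligible by \eqref{eq:dasy}. The
conditional means are $\Lambda_{n-j}$, $\frac1n\sum_i\Lambda(\{i\})$ and
$\Lambda([n])$. So it suffices to show $\Lambda(S)\approx m_K(1-P(S))$.

Start two genes from $S$, let $\tau_u$ be the time at which $N_u$ hits
$\{0,K\}$, and put $R_u:=M_u(\infty)-M_u(\tau_u)$. Then
\[
\tfrac\theta2L_u=\tfrac\theta2\int_0^{\tau_u}N_u\,dt+m_K1_{N_u(\xi_{\tau_u})=K}+R_u.
\]
The integral is bounded in $L^2$ by \eqref{eq:Z}, as it extends over at most
$K(Z+1)$ holding times of rate at least $\gamma/2$. Since $R_u$ is a function
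of $\Xi_u$, Lemma~\ref{L:cov} and $g\geq0$ give
\[
\E\big[\E[R_1\mid\cE]^2\big]=\E[R_1R_2]\leq\E[C(\xi_{\tau_1\wedge\tau_2})].
\]
At time $\tau_1\wedge\tau_2$, either one gene has died out and $C=0$, or the
chain is in one of finitely many states with $|\xi|\geq K$. By
Proposition~\ref{P:decay}, the right side is $\mathcal O(d_1^2\gamma^{-2\beta})$.
\end{proof}

\section{Proofs of Theorems \ref{T1}--\ref{T5}}\label{S:proofs}

\subsection{Proof of Theorem~\ref{T1}}
By Lemma~\ref{L:cox} and conditional independence of the genes,
\[
\Phi(\mathbf a)=\E\Big[\prod_u\Lambda_{k_u}\Big]
=\frac{\theta^r}{2^r}\sum_{S_1,\dots,S_r}\Big(\prod_uc_{k_u}(S_u)\Big)
\E_{\xi_{S_1,\dots,S_r}}[L_1\cdots L_r].
\]
Let $\zeta$ be the exit time from the index set of $Q_K$. Ordering the $r$
integration variables and using the Markov property gives Kac's formula
\[
\E_\xi\Big[\prod_u\int_0^\zeta N_u\,dt\Big]
=\sum_\pi\big(\Gamma_KN_{\pi(1)}\cdots\Gamma_KN_{\pi(r)}1\big)(\xi).
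\]
The product on the left is at most $L_1\cdots L_r$, with equality unless some
$N_u$ reaches $K+1$. For $\gamma=0$ and $K\geq n$ this cannot happen. For
$\gamma>0$ it has probability at most
$rJ_{K+1}=\mathcal O(\gamma^K/(\rho)_{K\uparrow})$. Lemma~\ref{L:one} also gives
$\|L_1\cdots L_r\|_{L^K}=\mathcal O(K^r)$. By H\"older's inequality the error is
\[
\mathcal O\big(K^r(\gamma^K/(\rho)_{K\uparrow})^{1-1/K}\big)
=\mathcal O\big(K^{r+1}\gamma^K/(\rho)_{K\uparrow}\big).
\]

Next put $\Lambda:=\sum_k\Lambda_k=\Lambda([n])$. The probability in
\eqref{eq:T1b} equals $\E[e^{-\Lambda}\prod_k\Lambda_k^{a_k}]/\mathbf a!$. The
Laguerre polynomials $\mathcal L_m(x)=\sum_i\binom mi(-x)^i/i!$ satisfy
\[
e^{-xw/(1-w)}=(1-w)\sum_{m\geq0}w^m\mathcal L_m(x),\qquad|\mathcal L_m(x)|\leq e^{x/2}
\]
for $x\geq0$ and $0<w<1$ \citep[Chapter~18]{NIST}. Take $x=\Lambda/(\theta\kappa)$
and $w=\theta\kappa/(1+\theta\kappa)$. Jensen's inequality and
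Lemma~\ref{L:one} give $\E[x^k]\leq nk!$, so $\E[\Lambda^re^{x/2}]<\infty$. We
may thus take expectations term by term, and the $m$th term is
$\mathcal O(w^m)$. Expanding the powers of $\Lambda$ by the multinomial theorem
gives \eqref{eq:T1b}.\qed

\subsection{Proof of Theorem~\ref{T2}}
By conditional independence,
$\mathbb{COV}[\Lambda(S),\Lambda(T)]=\frac{\theta^2}4\mathbb{COV}[L_1(S),L_2(T)]$.
So \eqref{eq:T2} follows from Lemmas~\ref{L:cox} and~\ref{L:cov}. Since
$A^{(1)}=G^{(1)}_1$ and $2D^{(2)}=G_1^{(2)}$, it gives
\begin{align*}
\V[A^{(1)}]&=d_1+C(0,1,0),\\
\V[D^{(2)}]&=\tfrac12d_2+C(0,2,0)-2C(1,1,0)+\tfrac12C(0,1,0)+\tfrac12C(1,0,1).
\end{align*}
In particular, $\eps_1$ and $\eps_2$ do not depend on $\theta$. The initial path
\begin{equation}\label{eq:path}
(0,1,0)\to(1,1,0)\text{ or }(0,1,1)\to(1,1,1)\to(0,2,0)\to(0,1,0)
\end{equation}
has probability
$\frac\gamma\sigma\cdot\frac\gamma{2+3\sigma}\cdot\frac1{3+2\sigma}\cdot\frac1{1+2\sigma}$,
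and ends with a double merger of weight $d_2^2$. All weights are positive, so
$\eps_1\geq0$.

Theorem~3 of \citet{BP} states in particular that, as $\gamma\to0$,
\begin{align*}
\V[A^{(1)}]-d_1&=\frac{\theta^2\gamma^2}{\rho(1+\rho)^2(1+2\rho)(2+3\rho)(3+2\rho)}+\mathcal O(\gamma^3),\\
\V[D^{(2)}]-\frac{d_2}2&=\frac{\theta^2}{(1+\rho)^2(1+2\rho)}+\mathcal O(\gamma).
\end{align*}
Hence $\eps_1,\eps_2=\mathcal O(\gamma)$ near zero. On compact subsets of
$(0,\infty)$ they are bounded, by Lemma~\ref{L:one}.

Let now $\gamma\to\infty$, and stop the chain when $|\xi_t|=34$. By
Proposition~\ref{P:decay} with $\beta=5$, later double mergers contribute
$\mathcal O(d_1^2\gamma^{-5})=\mathcal O(d_2^2\gamma^{-3})$. An earlier double
merger has weight $d_2^2$ if it occurs in $(0,2,0)$, and weight at most
$d_2d_3=\mathcal O(d_2^2/\gamma)$ otherwise. It requires $y\geq2$, and only a
mixed merger increases $y$. Therefore \eqref{eq:Z} gives
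\begin{equation}\label{eq:C}
C(1,0,1)=\mathcal O(d_2^2\gamma^{-3}),\qquad
C(0,1,0),\,C(1,1,0)=\mathcal O(d_2^2\gamma^{-2}).
\end{equation}
From $(0,1,0)$, all double mergers together contribute
$\mathcal O(d_2^2\gamma^{-3})$, except for one which is the second non-split and
occurs in $(0,2,0)$. The first non-split is then a mixed merger, so each gene has
split exactly once, and the path is \eqref{eq:path}. Thus
$\eps_1=\mathcal O(1/\gamma)$. From $(0,2,0)$, all double mergers together
contribute $\mathcal O(d_2^2\gamma^{-2})$, except for one at the first jump,
which has probability $1/(1+2\sigma)$. With \eqref{eq:C}, this gives
$\eps_2=\mathcal O(1/\gamma)$.\qed

\subsection{Proof of Theorem~\ref{T3}}
The Taylor coefficients of the variance are rational functions of $\rho$, and we
show that they acquire new poles too quickly. Poles of coefficients were used by
\citet{GE} and \citet{Re} to rule out linear differential equations for lattice
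models. To cover non-linear equations, we use an argument of \citet{Hu}.

\medskip\noindent
{\it Step 1: Analyticity.}
Start two genes in $\xi$, with $N_1,N_2\geq1$. Let $L_u^\cap$ be the length of the
part of the graph of $u$ which can be reached from \emph{each} of its initial
lines, and put $\mu(\xi):=\frac14\E_\xi[L_1^\cap L_2^\cap]$. Then
\begin{equation}\label{eq:Vmu}
\V[A^{(1)}]=d_1-d_1^2+\theta^2\mu(0,1,0).
\end{equation}
Let $L=L_1+L_2$, and let $Z'$ be the total number of splits. The law of the two
graphs at rate $\gamma$ has density $(\gamma/\gamma_0)^{Z'}e^{-(\gamma-\gamma_0)L/2}$
with respect to their law at rate $\gamma_0>0$. Under the latter, $L$ has an
exponential moment by Lemma~\ref{L:one}. So has $Z'$: the density has mean one,
and Cauchy--Schwarz gives $\E[w^{Z'/2}]^2\leq\E[e^{(w-1)\gamma_0L/2}]$ for $w>1$.
Hence $\mu(\xi)$ extends holomorphically to a neighbourhood of $\gamma_0$. For
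complex $|\gamma|\leq\gamma_0$, the density is at most $e^{\gamma_0L}$ in modulus.
Since $\kappa$ stays bounded as $\gamma_0\to0$, a small $\gamma_0$ gives
analyticity at zero as well.

\medskip\noindent
{\it Step 2: A recursion.}
If gene $u$ starts on $k$ lines, then $\nu_k:=\frac12\E[L_u^\cap]=\E[G_k^{(k)}]/\theta$.
By \eqref{eq:mean},
\[
\nu_k=\sum_{m\geq0}\frac{(k+m-1)!}{(\rho)_{(k+m)\uparrow}}\frac{\gamma^m}{m!}.
\]
We decompose $\mu(\xi)$ at the first event. Before it, $L^\cap_u$ grows only if
$N_u=1$. After a loss of $u$, it does not grow any more. After a split, a point
must be reachable from one of the two resulting lines; the indicator of this is the
sum of the two indicators minus their product. With $\xi=(x,y,z)$,
$\ell=\ell(\xi)$ and $\lambda(\xi):=\ell(\ell-1)+\rho|\xi|$, we get
\begin{equation}\label{eq:rec}
\begin{aligned}
\lambda(\xi)\mu(\xi)={}&1_{N_1=1}\nu_{N_2}+1_{N_2=1}\nu_{N_1}+y(y-1)\mu(x,y-1,z)\\
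&+x(x-1+2y)\mu(x-1,y,z)+z(z-1+2y)\mu(x,y,z-1)\\
&+2xz\,\mu(x-1,y+1,z-1)\\
&+\gamma\big[(x+z)\mu(\xi)+2y\,\mu(x+1,y-1,z+1)\\
&\qquad-N_1\mu(x+1,y,z)-N_2\mu(x,y,z+1)\big].
\end{aligned}
\end{equation}
Write $\mu(\xi)=\sum_k\mu_k(\xi)\gamma^k$. By induction on $k$ and then on $\ell$,
we see that $\mu_k(\xi)\in\mathbb Q(\rho)$. Its poles are integers or zeros of some
$\lambda(\xi')$ with $|\xi'|\leq|\xi|+k$.

\medskip\noindent
{\it Step 3: Many new poles.}
Let $p=2b+1\geq5$ be prime, let $\ell_0\in\{b+1,\dots,p-1\}$, and put
$\rho_0:=-\ell_0(\ell_0-1)/p$. By Step~2, $\mu_k(\xi)$ is regular at $\rho_0$ if
$|\xi|+k<p$. We claim that
\begin{equation}\label{eq:pole}
\mu_{p-2}(0,1,0)\text{ has a pole at each of these $b$ points }\rho_0.
\end{equation}
In this step all states have $y\geq1$, regular functions are evaluated at $\rho_0$,
and $v$ is the $p$-adic valuation. Note that $v(\rho_0)=-1$, and that
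$\lambda(\xi)/\rho_0\equiv|\xi|\not\equiv0\pmod p$ if $|\xi|<p$.

Let $e(\xi)$ be the sum of the first two lines on the right of \eqref{eq:rec}, at
$\gamma=0$. There $v(\nu_k)\geq k$, and $N_1=1$ implies $N_2=\ell$, and vice versa.
Induction on $\ell$ gives
\begin{equation}\label{eq:val}
v(\mu_0(\xi))\geq\ell(\xi)+1\quad\text{if }|\xi|<p,\qquad
v(e(\xi))\geq\ell(\xi)\quad\text{if }|\xi|=p.
\end{equation}
If $|\xi|=p$, then $\ell(\xi)\geq b+1$, with equality only for $(1,b,0)$ and
$(0,b,1)$. We show that \eqref{eq:val} is sharp for these two states. Modulo $p$,
write
\[
a_y\equiv\rho_0^{y+1}\mu_0(0,y,0)\quad(y\leq b),\qquad
a_yt_y\equiv\rho_0^{y+2}\mu_0(1,y,0)\quad(y<b).
\]
By \eqref{eq:rec}, $a_1\equiv1$ and $a_y\equiv(y-1)a_{y-1}/2$, so $a_y\not\equiv0$.
Likewise, $t_1\equiv1$ and $(2y+1)t_y\equiv2y(1+t_{y-1})$ for $y\geq2$. The
solution is
\[ t_y\equiv\frac{2y}3+\frac12\prod_{i=1}^y\frac{2i}{2i+1}. \]
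Since $1+2(b-1)/3=p/3\equiv0$, we find
\begin{equation}\label{eq:unit}
\rho_0^{b+1}e(1,b,0)\equiv2b\,a_b(1+t_{b-1})\equiv b\,a_b\prod_{i=1}^{b-1}\frac{2i}{2i+1}\not\equiv0.
\end{equation}

For $|\xi|\leq p$, let $R(\xi)$ be the limit of $p(\rho-\rho_0)\mu_{p-|\xi|}(\xi)$
as $\rho\to\rho_0$; the following two recursions show that it exists. First let
$|\xi|=p$. As functions of $\rho$,
\[ \lambda(\xi)\mu_0(\xi)=e(\xi)+2xz\,\mu_0(x-1,y+1,z-1). \]
If $\ell=\ell_0$, then $\lambda(\xi)=p(\rho-\rho_0)$. Otherwise its value at $\rho_0$
is $(\ell-\ell_0)(\ell+\ell_0-1)$. This is a $p$-adic unit, because
$p<\ell+\ell_0-1<2p$. Iterating, we see that $R(\xi)$ is a sum of unit multiples of
$e(\xi')$, over those $\xi'=(x-i,y+i,z-i)$, $0\leq i\leq x\wedge z$, which satisfy
$\ell(\xi')\leq\ell_0\leq\ell(\xi)$. By \eqref{eq:val}, $v(R(\xi))\geq b+1$. Among
the states with $y=1$, \eqref{eq:unit} shows that equality holds exactly for
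$(b,1,b-1)$ and $(b-1,1,b)$. By symmetry, $R$ takes the same value at both.

Next let $|\xi|<p$. Dropping the regular terms of \eqref{eq:rec} leaves
\[
\lambda(\xi)R(\xi)=2xz\,R(x-1,y+1,z-1)-N_1R(x+1,y,z)-N_2R(x,y,z+1).
\]
By induction, downwards in $|\xi|$ and then upwards in $\ell$, the numbers
$\widetilde R(\xi):=(-\rho_0)^{p-|\xi|}\rho_0^{b+1}R(\xi)$ are $p$-integral, and
\[
\widetilde R(\xi)\equiv\frac{N_1}{N_1+N_2}\widetilde R(x+1,y,z)
+\frac{N_2}{N_1+N_2}\widetilde R(x,y,z+1).
\]
These are the transition probabilities of P\'olya's urn. Started from $N_1=N_2=1$,
the urn reaches each of the $p-1$ compositions with $N_1+N_2=p$ with probability
$1/(p-1)$. Hence $\widetilde R(0,1,0)\equiv2\widetilde R(b,1,b-1)/(p-1)\not\equiv0$,
which proves \eqref{eq:pole}.

\medskip\noindent
{\it Step 4: Hurwitz's argument.}
Let $\rho$ be transcendental, and suppose that the variance is differentially
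algebraic on an interval. Such analytic functions form a ring, which contains $d_1$.
By \eqref{eq:Vmu} and Step~1, the series $f=\sum_kf_k\gamma^k$ with
$f_k=\mu_k(0,1,0)$ then satisfies a non-trivial equation
$H[f]:=H(\gamma,f,\dots,f^{(d)})=0$. This is a linear dependence between power
series over $\mathbb Q(\rho)$. So we may take $H$ with coefficients in
$\mathbb Q[\rho]$, and treat $\rho$ as an indeterminate.

Choose $H$ of minimal total degree, and let $H_i$ be its partial derivative in the
variable $f^{(i)}$. Then not all $H_i[f]$ vanish. Put
\[
\omega:=\min_i(\operatorname{ord}_\gamma H_i[f]-i),\qquad
\Pi(k):=\sum_i(k)_{i\downarrow}\,[\gamma^{\omega+i}]H_i[f].
\]
Thus $\Pi$ is a non-zero polynomial in $k$ over $\mathbb Q(\rho)$. With
$f_{<k}:=\sum_{j<k}f_j\gamma^j$, Taylor's formula reads
\[
H[f_{<k}]=-\sum_iH_i[f]\,(f-f_{<k})^{(i)}+\mathcal O(\gamma^{2(k-d)}).
\]
For $k>\omega+2d$, it gives $\Pi(k)f_k=-[\gamma^{k+\omega}]H[f_{<k}]$. The right side
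lies in $\mathbb Q[\rho,f_0,\dots,f_{k-1}]$. So a pole of $f_k$ which is not a pole
of an earlier coefficient is a zero of $\Pi(k)\in\mathbb Q(\rho)$. For large $k$,
$\Pi(k)$ is non-zero, and its number of zeros is bounded independently of $k$. This
contradicts \eqref{eq:pole} for large $p$.\qed

\subsection{Proof of Theorem~\ref{T4}}
By Lemmas~\ref{L:cox} and~\ref{L:cov},
\[ \V[A^{(n)}]=\mathcal O(d_1)+\tfrac1nC(0,1,0)+\tfrac{n-1}nC(1,0,1). \]
So the first claim follows from \eqref{eq:VA} and \eqref{eq:C}. Now apply
Proposition~\ref{P:local} with $\beta=n+3$. Since $m_K\sim d_1$, the first claim
gives $\V[P_1]=\mathcal O(\gamma^{-4})$.

Let $|S|=|T|=i\geq2$. Then $\E[P(S)P(T)]$ is the probability that two genes, started
from $S$ and $T$, both die out before either has $K$ lines. A non-split removes at
most one line. If $S\cap T\neq\emptyset$, there must also be a loss on the last double
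line, and this removes no line. For $S\neq T$, at least $i+2$ non-splits are therefore
needed, and $\E[P(S)P(T)]=\mathcal O(\gamma^{-i-2})$ by \eqref{eq:Z}.

For $S=T$, at least $i+1$ are needed. A path with exactly $i+1$ non-splits has no
split and only one loss on a double line. It thus consists of $i-1$ double mergers
followed by two losses. The probability of this is
\[
\frac{\rho^2}{\sigma^2}\prod_{y=2}^i\frac{y-1}{y-1+2\sigma}
\sim\frac{\rho^2}{\gamma^2}\frac{(i-1)!}{(2\gamma)^{i-1}}.
\]
Also $\E[P_i]=\mathcal O(\gamma^{-i})$ by \eqref{eq:Z}. Altogether,
\[ m_K^2\,\V[P_i]\sim\binom ni\frac{(i-1)!\,d_2^2}{(2\gamma)^{i-1}}\qquad(2\leq i\leq n). \]
In the sum in \eqref{eq:local}, the term $i=\max(j,2)$ hence has a variance of larger
order than all others. Both remaining claims follow.\qed

\subsection{Proof of Theorem~\ref{T5}}
We again use Proposition~\ref{P:local} with $\beta=n+3$. Measure time in units of
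$2/\sigma$. Lines then merge at rate $\eps:=2/\sigma$. A gene receives \emph{marks} at
rate~1 on each line it occupies, and a mark is a loss with probability
$\eta:=\rho/\sigma$ and a split otherwise.

Let $\PP^*$ be the law conditioned on the event that no two clonal lines merge before
time $\sqrt\gamma$. This event lies in $\cE$ and its probability tends to one, so we
may work under $\PP^*$. Up to time $\sqrt\gamma$, the conditioning only suppresses
mergers of clonal lines. The probability that a graph has at most one split and is
still alive at that time is $\mathcal O(e^{-c\sqrt\gamma})$, and we omit such terms.

\medskip\noindent
{\it Step 1: Expansion of $P(S)$.}
Let $|S|=j\geq1$. The event defining $P(S)$ is the disjoint union of the following
events.
\begin{enumerate}
\item There is no split. Given the clonal genealogy, this happens independently for
different genes, with probability $\eta^j$. By the law of large numbers, this is also
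its probability given $\cE$.
\item There are one split and $j+1$ losses. The required pattern of marks has
probability $j(1-\eta)\eta^{j+1}$, and given this pattern a merger has probability
$o(1)$. The same argument applies to two genes at once. So the first two moments of the
probability given $\cE$, divided by $j\eta^{j+1}$, tend to one.
\item There is one split, and the new line joins the clonal line $i\in S$ while the
gene occupies both. Write $\eps\eta^jY_{i,S}$ for the probability of this given $\cE$.
\item There are at least two splits before the graph dies out, and it never has $K$
lines. This needs $j+2$ non-splits, so its probability is $\mathcal O(\gamma^{-j-2})$.
\end{enumerate}
Since $\eta^j(1+j\eta)=(\rho/\gamma)^j(1+\mathcal O(\gamma^{-2}))$, we obtain
\begin{equation}\label{eq:PS}
P(S)=\Big(\frac\rho\gamma\Big)^j+\eps\eta^j\sum_{i\in S}Y_{i,S}+o_{\PP}(\gamma^{-j-1}).
\end{equation}

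\medskip\noindent
{\it Step 2: Moments of the $Y_{i,S}$.}
In case~3, suppose the split occurs at time $s$ and the new line joins $i$ at time
$t>s$. The marks then have weight $\eta^j(1-\eta)h_j(s,t)\,ds$, where
\[ h_j(s,t):=e^{s-2t}+(j-1)e^{-2t}\leq ne^{-t}. \]
Indeed, a split on line $i$ gives $e^{-s}e^{-2(t-s)}$, and a split on another line gives
$e^{-s}e^{-t}e^{-(t-s)}$. In either case, the next marks on all $j$ clonal lines must be
losses.

Take pairs $(i_u,S_u)$, $u\in[r]$, and write $h^u:=h_{|S_u|}$. We use a different gene
for each pair. By conditional independence,
\[
\E^*\Big[\prod_uY_{i_u,S_u}\Big]=\frac{(1-\eta)^r}{\eps^r}\int
\E^*\Big[\prod_uh^u(s_u,t_u)\,1_{\text{line $u$ joins }i_u}\Big]\,ds_1\cdots ds_r+o(1),
\]
where line $u$ starts at time $s_u$ and first meets a clonal line at time $t_u$, and
all times are restricted to $[0,\sqrt\gamma]$. The $r$ lines join the clonal lines
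through exactly $r$ mergers. The density of a given history of mergers is $\eps^r$ times
a factor which is at most one and tends to one.

A history partitions $[r]$ into blocks $B$ of lines which merge with each other, along
a binary tree, before they join a clonal line. For $v\leq t$, define
\begin{equation}\label{eq:w}
\begin{aligned}
w_{\{u\}}(v,t)&:=\int_0^vh^u(s,t)\,ds,\\
w_B(v,t)&:=\sum_{\{B',B''\}}\int_0^vw_{B'}(s,t)\,w_{B''}(s,t)\,ds,
\end{aligned}
\end{equation}
where the sum is over the unordered partitions of $B$ into two blocks. If $|B|=k$, there
are at most $2^kk!$ trees, each with $2k-1$ time variables. Hence
\begin{equation}\label{eq:cum}
\int_0^\infty w_B(t,t)\,dt\leq(2n)^kk!\int_0^\infty e^{-kt}t^{2k-1}\,dt\leq(8n)^kk!.
\end{equation}
Dominated convergence now gives
\begin{equation}\label{eq:mom}
\E^*\Big[\prod_uY_{i_u,S_u}\Big]\longrightarrow
\sum_{\text{partitions of }[r]}\ \prod_{\text{blocks }B}
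1_{i_u\text{ is constant on }B}\int_0^\infty w_B(t,t)\,dt.
\end{equation}

\medskip\noindent
{\it Step 3: Identification of the limit.}
That the coalescent near a leaf is described by Brownian motion is known from
\citet{BB} and \citet{Se}. Here it suffices to compare cumulants. By \eqref{eq:UV},
\[ X_j:=U+(j-1)V=\int_0^\infty h_j(W_z,\overline W_z)1_{W_z>0}\,dz. \]
The excursions $\mathrm e$ of $\overline W-W$, indexed by the value $t$ of $\overline W$,
form a Poisson process with intensity $dt\,\mathbf n(d\mathrm e)$
\citep[Chapter~XII]{RY}. So the joint cumulant of $(X_{|S_u|})_{u\in B}$ is
$\int_0^\infty\widetilde w_B(t,t)\,dt$, where
\[
\widetilde w_B(v,t):=\mathbf n\Big(\prod_{u\in B}I_u(v)\Big),\qquad
I_u(v):=\int h^u(v-\mathrm e_z,t)\,1_{0<\mathrm e_z<v}\,dz.
\]
Fix $t$ and $\alpha_1,\dots,\alpha_r\geq0$. Put $h:=\sum_u\alpha_uh^u(\cdot,t)1_{(0,t]}$
and $a(v):=\mathbf n(1-e^{-\sum_u\alpha_uI_u(v)})$. Let $\chi''=2h\chi$, with $\chi=1$ on
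$(-\infty,0]$, and let $\tau_v$ be the time at which $W$ hits $v\leq t$. The exponential
formula for Poisson processes and the Feynman--Kac formula give
\[
\exp\Big(-\int_0^va(s)\,ds\Big)=\E\Big[\exp\Big(-\int_0^{\tau_v}h(W_z)\,dz\Big)\Big]=\frac1{\chi(v)}.
\]
Thus $a=\chi'/\chi$. It is analytic in $\alpha$ near zero, and satisfies
$a(v)=\int_0^v(2h-a^2)\,ds$. Comparing the coefficients of $\prod_{u\in B}\alpha_u$, we see
that $\widetilde w$ satisfies \eqref{eq:w} with an extra factor~2 on both right sides.
Hence $\widetilde w_B=\frac12\,4^{|B|}w_B$.

It follows that the limits in \eqref{eq:mom} are the joint moments of the variables
$\frac14(X_{|S|}^{i,1}+X_{|S|}^{i,2})$, where the superscripts refer to $2n$ independent
Brownian motions. By \eqref{eq:cum}, their law is determined by its moments. So the
$Y_{i,S}$ converge jointly in law to these variables.

\medskip\noindent
{\it Step 4: Conclusion.}
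Each $i$ lies in $\frac jn\binom nj$ sets of size $j$, and $\eps\sim2/\gamma$. Summing
\eqref{eq:PS} therefore gives, jointly for $j=1,\dots,n$,
\[
P_j=\binom nj\Big(\frac\rho\gamma\Big)^j\Big(1+\frac{Z_j}\gamma\Big),\qquad
Z_j\Longrightarrow jU_n+j(j-1)V_n.
\]
By \eqref{eq:dasy}, $m_K/d_1=1+\rho/\gamma+\rho(\rho+1)/\gamma^2+\mathcal O(\gamma^{-3})$.
Inserting both into \eqref{eq:local}, and using $(j+1)\binom n{j+1}=(n-j)\binom nj$, we get
\begin{align*}
\frac{A^{(n)}}{d_1}&=1+\frac{\rho(1-Z_1)}{\gamma^2}+o_{\PP}(\gamma^{-2}),\\
\frac{G^{(n)}_{n-j}}{d_1\binom nj(\rho/\gamma)^j}&=1+\frac{\rho+Z_j-(n-j)\rho}\gamma+o_{\PP}(\gamma^{-1}).
\end{align*}
These are \eqref{eq:T5a} and \eqref{eq:T5b}. Finally, Laplace's method in \eqref{eq:mean}
gives $\E[G^{(n)}_{n-j}]\sim d_1\binom nj(\rho)_{j\uparrow}\gamma^{-j}$, and \eqref{eq:T5c}
follows.\qed

\end{document}
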